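\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\In}{{\rm in}}
\newcommand{\Out}{{\rm out}}

\title{Radiating multiverses: nested Gogberashvili shells\\ with strong gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Potemine modelled a multiverse by $n$ nested round shells in 5-dimensional spacetime and suggested that it should be related to spherical gravitational waves. We construct radiating multiverses as solutions of the full Einstein--Israel equations with positive vacuum energies. The waves have triaxial Bianchi IX symmetry and arbitrary amplitude, and each shell carries a perfect fluid of positive density. If the initial radius is at least the Nariai radius, an expanding multiverse reaches infinite radius unless two shells collide. This threshold is sharp. Under explicit conditions on the initial radius and on the spacing of the shells, no collision occurs and the waves decay. These conditions do not depend on $n$ or on the equations of state. We deduce an asymptotic form of the ``harmony of the spheres'' and a canonical common time for all the shells.
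\end{abstract}

\tableofcontents

\section{Introduction}

By \emph{Birkhoff's theorem}, the vacuum between two round concentric shells has no dynamics of its own. The motion of any number of such shells therefore reduces to ordinary differential equations.

\smallskip Gogberashvili described our universe in this way, as a shell expanding in five dimensions \cite{Gog} (see also \cite{Kra}). Jardim, Landim, Alencar and Costa Filho studied several concentric shells separating different vacua \cite{Jar}.

\smallskip Potemine proposed nested Gogberashvili shells as a model of a \emph{multiverse} \cite{Pot}. He postulated a recursion for the cosmological constants and a common timeline for the shells. He also suggested a radiating version based on Robinson--Trautman metrics, but did not construct one. In fact, the radiative vacuum metrics of that family have no counterpart above four dimensions \cite{PO}.

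\smallskip For a single shell between negative vacuum energies, gravitational waves have been treated perturbatively \cite{DPT} and as exact pp-waves \cite{DPV}. Isotropization of a brane was derived in \cite{SVF} from conditions imposed on the bulk Weyl tensor, without solving for the bulk.

\smallskip More is known when there are no shells. Wald's \emph{cosmic no-hair theorem} \cite{Wal} has large-data inhomogeneous versions in several symmetry classes in four dimensions \cite{TR,AR,CNO}. Our use of the radius as time, together with energy and light-cone estimates, follows this literature and goes back to Moncrief \cite{Mon}.

\smallskip Here we let the 3-spheres change their shape. This is the ansatz of Bizo\'n, Chmaj and Schmidt \cite{BCS}, in the triaxial double null form of Dafermos and Holzegel \cite{DH}. It evades Birkhoff's theorem and turns the nested model into a nonlinear wave problem with $n$ free boundaries.

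\smallskip We solve this problem for positive vacuum energies. Theorem~\ref{T1} shows, with no smallness assumption, that beyond the Nariai radius only a collision can end the evolution. Theorem~\ref{T2} excludes collisions and gives the late-time behaviour under explicit conditions that allow arbitrarily strong waves. We know of no earlier large-data global result for nested shells in a radiating bulk.

\smallskip The proofs rest on two facts about a shell of positive density. It adds a positive term to the wave energy (sect.~5), and it lowers the amplitude of every wave that crosses it, in either direction (sect.~6).

\section{5-dimensional Einstein equations with waves}

We use the signature $(-++++)$. Let $\xi_1,\xi_2,\xi_3$ be a left-invariant orthonormal coframe of the unit sphere $S^3$, and consider
\begin{equation}\label{metric}
g=\gamma+r^2\sum_{i=1}^3e^{2\beta_i}\xi_i^2,\qquad \beta_1+\beta_2+\beta_3=0 .
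\end{equation}
Here $\gamma$ is a Lorentzian metric on a surface, and the \emph{radius} $r$ and the \emph{shape} $\beta$ are functions on that surface. On shapes we use the scalar product $\langle\beta,\tilde\beta\rangle=\frac13\sum\beta_i\tilde\beta_i$. A subscript $\beta$ denotes the corresponding gradient.

\smallskip The 3-spheres have scalar curvature $6W/r^2$ and Ricci eigenvalues $R_i=(2W-(W_\beta)_i)/r^2$, where
\begin{equation}\label{W}
W(\beta)=\frac13\Big(2\sum e^{-2\beta_i}-\sum e^{4\beta_i}\Big)\leqslant W(0)=1 .
\end{equation}
The bound follows from Schur's inequality for $y_i=e^{4\beta_i/3}$:
\[
\sum y_i^3+3y_1y_2y_3\geqslant\sum_{i<j}y_iy_j(y_i+y_j)\geqslant2\sum_{i<j}(y_iy_j)^{3/2}.
\]

We impose ${\rm Ric}=4\lambda g$ with $\lambda>0$. In the notation of \cite{Pot}, $\lambda=-\Lambda$. The metric is called \emph{expanding} if $\nabla r$ is timelike and $r$ increases to the future. In that case put
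\begin{equation}
t=\log\frac r{r_0},\quad E=-|\nabla t|^2>0,\quad Q=4\lambda-\frac{2W}{r^2},\quad q=\frac QE .
\end{equation}
By \eqref{W}, $Q>0$ for all shapes when $r$ exceeds the \emph{Nariai radius} $(2\lambda)^{-1/2}$.

\smallskip Choose future-increasing null coordinates $u,v$, with $x=v-u$ increasing outwards. The null vectors $L_+=\partial_v/t_v$ and $L_-=\partial_u/t_u$ satisfy $L_\pm t=1$. Their integral curves will be called \emph{rays}. In the coordinates $(t,x)$,
\begin{equation}\label{frame}
L_\pm=\partial_t\pm s_\pm\partial_x,\qquad \gamma^{-1}=-\frac E2\,(L_+\otimes L_-+L_-\otimes L_+),
\end{equation}
where $s_+=1/t_v$ and $s_-=1/t_u$. With $\Gamma=t_{uv}/(t_ut_v)=\nabla^2t(L_+,L_-)$ we have
\begin{equation}\label{comm}
[L_+,L_-]=\Gamma(L_+-L_-),\qquad \Box_\gamma f=-E(L_\mp L_\pm f+\Gamma L_\pm f).
\end{equation}

Write $b_i=re^{\beta_i}$ and $a_\pm=L_\pm\beta$. The nonzero Ricci components of $g$, along unit vectors of the spheres and along the surface, are
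\[
R_i-\Box_\gamma\log b_i-3\nabla t\cdot\nabla\log b_i
\qquad\text{and}\qquad {\rm Ric}(\gamma)-\sum b_i^{-1}\nabla^2b_i .
\]
Hence the sphere components and the two null components of the Einstein equations read
\begin{gather}
\Box_\gamma t=3E-Q,\qquad \Box_\gamma\beta+3\nabla t\cdot\nabla\beta=\tfrac12Q_\beta,\label{ein}\\
\nabla^2t(L_\pm,L_\pm)=-1-|a_\pm|^2 .\label{ray}
\end{gather}
The first equation says that $\Gamma=q-3$. Since $L_\pm\log E=\nabla^2t(L_\pm,L_++L_-)$, we obtain the system
\begin{align}
L_\pm\beta&=a_\pm,\label{s1}\\
L_\pm\log E&=q-4-|a_\pm|^2,\label{s2}\\
L_\mp a_\pm&=-\tfrac32(a_++a_-)-\Gamma a_\pm-Q_\beta/2E,\label{s3}\\
L_\mp s_\pm&=-\Gamma s_\pm,\qquad\qquad \Gamma=q-3 .\label{s4}
\end{align}

Conversely, take a solution of \eqref{s1}--\eqref{s4} with $E,s_\pm>0$ and define $\gamma$ by \eqref{frame}. Equation \eqref{s4} gives the commutator \eqref{comm} with $\Gamma=q-3$, and \eqref{ein}, \eqref{ray} follow. Thus ${\rm Ric}-4\lambda g=f\gamma$ for some function $f$. The contracted Bianchi identity gives $3f\,dt=0$, so all the Einstein equations hold.

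\smallskip We record three consequences. Below, $Q_t=8\lambda-2Q$ is the derivative at fixed $\beta$, and $\partial_t=\nu L_++(1-\nu)L_-$ with $\nu=s_-/(s_++s_-)$.
\begin{align}
L_\mp|a_\pm|^2&=-(2q-3)|a_\pm|^2-3\langle a_+,a_-\rangle-\langle a_\pm,Q_\beta\rangle/E,\label{da}\\
L_\pm q&=(Q_t+\langle a_\pm,Q_\beta\rangle)/E-q\,L_\pm\log E,\label{dq}\\
\partial_tE&=Q-4E-E\big(\nu|a_+|^2+(1-\nu)|a_-|^2\big).\label{dE}
\end{align}

The solutions without waves are
\begin{equation}\label{kottler}
\beta=a_\pm=0,\qquad E=\lambda-r^{-2}+mr^{-4},
\end{equation}
where one may take $s_+=s_-={\rm const}/(rE)$. They are the expanding regions of the metrics in \cite{Gog,Pot}, with $m$ in place of $2MG$. Every shell of those models that expands without bound enters such a region.

\section{Radiating Gogberashvili models}

Consider timelike shells $S_1,\dots,S_n$, numbered from the inside. They separate \emph{layers} $V_0,\dots,V_n$, each carrying an expanding metric \eqref{metric} with its own $\lambda_j>0$, smooth up to its faces. The functions $r,\beta$ and the induced metric are continuous across each shell. We write $\jump f=f^\In-f^\Out$.

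\smallskip The shell $S_k$ carries a comoving perfect fluid. Its density $\sigma_k(r)$ is any smooth positive function on $[r_0,\infty)$, and energy conservation gives the pressure $P_k=-\sigma_k-\frac r3\,d\sigma_k/dr$. This includes dust, radiation, tension and their mixtures. Put $\kappa_k=8\pi G\sigma_k/3$, where $8\pi G$ is the coupling in the 5-dimensional Einstein equations.

\smallskip Fix a shell and drop the index $k$. Let $e_0$ be its unit velocity and $e_1$ its outward unit normal. A dot denotes $e_0$ and a prime denotes $d/dt$. On each face put
\[
H=e_0t,\quad Y=e_1t,\quad p_\pm=H\pm Y,\quad \nabla_{e_0}e_0=\alpha e_1 .
\]
Then $H$ is the mean Hubble rate of the shell, and
\begin{equation}
e_0\pm e_1=p_\pm L_\pm,\qquad p_\pm>0,\qquad p_+p_-=E .
\end{equation}
The principal curvatures of a face are $\alpha$ and $Y+e_1\beta_i$. So Israel's conditions \cite{Isr} are
\begin{equation}\label{israel}
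\jump Y=\kappa,\qquad\jump{e_1\beta}=0,\qquad
\jump\alpha=-8\pi G\big(\tfrac23\sigma+P\big)=\kappa+\kappa' .
\end{equation}

The first condition, together with $E=H^2-Y^2$ on both faces, is equivalent to
\begin{equation}\label{HY}
Y^\In=\frac{E^\Out-E^\In+\kappa^2}{2\kappa},\quad Y^\Out=Y^\In-\kappa,\quad H=\sqrt{E^\In+(Y^\In)^2}.
\end{equation}
These formulas give $p_\pm>0$ on both faces for all positive $E^\In,E^\Out,\kappa$.

\smallskip In each layer we label the rays leaving a face so that $x$ is constant on that face. Then $e_0=H\partial_t$. This choice and the continuity of $(e_0\pm e_1)\beta$ give the boundary conditions
\begin{equation}\label{bc}
\jump{p_\pm a_\pm}=0,\qquad p_+s_+=p_-s_-\ \text{ on each face.}
\end{equation}

The last condition in \eqref{israel} follows from the others. Indeed, differentiating $p_\pm=(e_0\pm e_1)t$ and using \eqref{ray}, we get
\begin{equation}\label{pdot}
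\dot p_\pm=\pm\alpha p_\pm-\tfrac12p_\pm^2(1+|a_\pm|^2)+\tfrac12\Gamma p_+p_- .
\end{equation}
Hence $\dot Y=H(\alpha-Y)-\frac14(|p_+a_+|^2-|p_-a_-|^2)$. The jump of this equation is $H\kappa'=H(\jump\alpha-\kappa)$, as required.

\smallskip A \emph{radiating multiverse} is thus a solution of \eqref{s1}--\eqref{s4} on fixed $x$-intervals, with $\beta$ continuous across the shells, subject to \eqref{HY} and \eqref{bc}. The intervals of $V_0$ and $V_n$ are half-lines and the others are compact. Each slice $t={\rm const}$ is a cylinder $\mathbb R\times S^3$, which the shells cross in their nesting order.

\smallskip Define a 1-form $\theta$ by $\theta(L_\pm)=\pm1$. On a slice, $\theta$ is $\sqrt E$ times the element of proper length. We call
\[
\ell_j(t)=\int_{V_j\cap\{t\}}\theta,\qquad 1\leqslant j\leqslant n-1,
\]
the \emph{width} of $V_j$. It is the distance from $S_j$ to $S_{j+1}$ in Hubble units.

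\smallskip Smooth data $(\beta,a_\pm,E,s_\pm)$ at $t=0$, with $E,s_\pm>0$, are \emph{admissible} if:
\begin{enumerate}[(a)]
\item writing $\theta=dz$ on the slice, they satisfy the constraints contained in \eqref{s1} and \eqref{s2},
\begin{equation}\label{constr}
2\,\partial_z\beta=a_+-a_-,\qquad 2\,\partial_z\log E=|a_-|^2-|a_+|^2;
\end{equation}
\item $\beta$ is continuous across the shells, and the Taylor series in $t$ computed from the system satisfy \eqref{bc} to all orders;
\item for large $|x|$, $\beta=a_\pm=0$ and $s_+=s_-$ is constant.
\end{enumerate}

Such data are plentiful. In each layer choose any $a_\pm(z)$ compactly supported in the interior, with $\int(a_+-a_-)\,dz=0$. Integrate \eqref{constr}, starting from $\beta=0$ and any positive value of $E$. Near each shell the data are then those of two solutions \eqref{kottler} joined by \eqref{HY}. Taking $s_\pm$ near the faces from null coordinates adapted to this exact solution gives (b).

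\smallskip We can now state the main results. Let $\underline\lambda=\min_j\lambda_j$.

\begin{theorem}\label{T1}
Suppose that $2\underline\lambda r_0^2\geqslant1$. All admissible data have a unique maximal radiating multiverse, defined for $0\leqslant t<T$. Either $T=\infty$, or two neighbouring shells collide: $\ell_j(t)\to0$ as $t\to T$ for some $j$. In the second case $\beta$, $a_\pm$, $E$, $1/E$ and all the $H_k$ stay bounded. In particular, $T=\infty$ for all data when $n\leqslant1$.
\end{theorem}

For the second result, define the following numbers, with suprema taken over the initial slice:
\begin{gather*}
A=\sup\max\{|a_+|,|a_-|\},\qquad \mu=\max\{1,\ \sup E/\lambda_j\},\\
B=\sup|\beta|+\mu(2A+1),\qquad \varepsilon=4e^{6B}/(\underline\lambda r_0^2).
\end{gather*}

\begin{theorem}\label{T2}
Suppose that admissible data satisfy
\begin{equation}\label{hyp}
\varepsilon\leqslant\tfrac1{12},\qquad \ell_j(0)>2\mu e^{6\varepsilon}\quad(1\leqslant j\leqslant n-1).
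\end{equation}
Then $T=\infty$, and there are constants $c,C>0$ such that:
\begin{enumerate}[\rm(i)]
\item $\ell_j\geqslant ce^t$, so the shells never collide;
\item $|a_\pm|\leqslant\mu(2A+1)e^{-t}$ and $|E-\lambda_j|\leqslant Ce^{-2t}$;
\item the slices have second fundamental form $\sqrt{\lambda_j}\,g+O(e^{-t})$ in $V_j$;
\item every future-inextendible causal geodesic that meets the shells only transversally, and finitely often for bounded $t$, is future complete.
\end{enumerate}
\end{theorem}

The constraints \eqref{constr} do not contain $r_0$. So any wave profile constructed above with widths greater than $2\mu$, however strong, satisfies \eqref{hyp} for all large $r_0$. No bound on the frequency of the waves is needed.

\section{Local construction of multiverses}

We use the classical local theorem for hyperbolic systems in one space dimension \cite{LY}. Consider on $x\geqslant0$ a system $\partial_tU_i+c_i(U)\partial_xU_i=F_i(t,U)$ with smooth coefficients and $c_i\ne0$. Suppose that at $x=0$ the \emph{emitted} components ($c_i>0$) are given as smooth functions of $t$ and of the \emph{incident} ones ($c_i<0$). Then smooth data compatible to all orders have a smooth solution near the corner, unique in its domain of determinacy. The same holds for the pure Cauchy problem.

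\begin{lemma}\label{local}
Admissible data have a unique radiating multiverse for small $t$.
\end{lemma}

\begin{proof}
On the inner side of a shell, keep only the $L_+$ equations of \eqref{s1} and \eqref{s2}. On the outer side, keep only the $L_-$ equations. Then $\beta$ and $E$ are incident on both sides. The emitted components are $a_+^\In,s_+^\In,a_-^\Out,s_-^\Out$, and \eqref{HY}, \eqref{bc} express them through the incident ones. After reflecting the inner side, the local theorem applies.

\smallskip We check the omitted equations on the inner side; the outer side is symmetric. Put $Z=L_-\beta-a_-$. By \eqref{comm} and \eqref{s3},
\[
L_+Z=L_-a_++\Gamma(a_+-L_-\beta)-L_+a_-=-\Gamma Z .
\]
Backward $L_+$ rays reach $t=0$ without meeting the shell, and $Z=0$ there by \eqref{constr}. So $Z=0$, and \eqref{dq} holds with both signs.

\smallskip Next put $f_\pm=q-4-|a_\pm|^2$, $D=L_-\log E-f_-$ and $d=|a_+|^2-|a_-|^2$. By \eqref{da} and \eqref{dq},
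\[
L_-f_+-L_+f_-=-qd-qD+(2q-3)d=\Gamma d-qD .
\]
Therefore
\[
L_+D=L_-f_+-L_+f_--\Gamma(d+D)=-(2q-3)D,
\]
and $D=0$ by \eqref{constr}. Finally, $e_0\beta=\frac12(p_+a_++p_-a_-)$ has no jump, so $\beta$ stays continuous.

\smallskip Away from the shells we argue in the same way with the Cauchy problem, and for large $|x|$ we use \eqref{kottler}. All these local solutions satisfy the full system, so they agree on overlaps by uniqueness.
\end{proof}

Let $[0,T)$ be the maximal interval of existence. From now on we assume $2\underline\lambda r_0^2>1$. The case of equality reduces to this one by starting at a slightly later slice. Thus
\begin{equation}\label{Qpos}
Q\geqslant4\underline\lambda-2/r_0^2>0 .
\end{equation}
In \eqref{kottler} we have $(r^4E)'=r^4Q>0$, so the two wave-free tails exist for all $t\geqslant0$. On each bounded time interval, the solution coincides with them outside a bounded range of $x$.

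\section{Energy of waves and shells}

Let $\zeta$ be a 1-form with $\zeta(L_\pm)=\pm z_\pm$. On slices it equals $\frac12(z_++z_-)\theta$. Let $J(t)$ be a segment of a slice inside one layer, whose ends move with velocities $U_l,U_r$ normalized by $Ut=1$. Stokes' theorem and \eqref{comm} give
\begin{equation}\label{stokes}
\frac d{dt}\int_J\zeta=\frac12\int_J\big(L_-z_++L_+z_-+\Gamma(z_++z_-)\big)\theta+\zeta(U_r)-\zeta(U_l).
\end{equation}
For causal $U$ we have $|\theta(U)|\leqslant1$. So the width $\ell=\int_J\theta$ of a segment with causal ends obeys
\begin{equation}\label{width}
\Big|\ell'-\int_J\Gamma\,\theta\Big|\leqslant2 .
\end{equation}

Define the \emph{energy form} $\omega$ by $\omega(L_\pm)=\pm h_\pm$, where $h_\pm=|a_\pm|^2+q>0$. By \eqref{s2}, \eqref{da} and \eqref{dq},
\[
L_-h_++\Gamma h_+=q\big(|a_-|^2-|a_+|^2\big)+\frac{\langle a_--a_+,Q_\beta\rangle}E-3\langle a_+,a_-\rangle+\frac{Q+Q_t}E .
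\]
The first two terms change sign when $+$ and $-$ are exchanged. So the bulk density in \eqref{stokes} for $\omega$ is
\begin{equation}\label{source}
-3\langle a_+,a_-\rangle+\frac{8\lambda_j-Q}E\leqslant C_0\,\frac{h_++h_-}2,
\end{equation}
where, by \eqref{Qpos}, $C_0$ depends only on $r_0$ and the $\lambda_j$.

\smallskip On a face, $\omega(e_0)=\frac12(p_+|a_+|^2-p_-|a_-|^2)+qY$. Introduce the rapidity $\chi=\frac12\log(p_+/p_-)={\rm artanh}(Y/H)$. Equation \eqref{pdot} gives
\[
2\dot\chi=2\alpha+2Y-\omega(e_0).
\]
Taking the jump and using \eqref{israel}, we obtain
\begin{equation}\label{shellflux}
\jump{\omega(\partial_t)}+2\jump\chi'=\frac{4\kappa+2\kappa'}H .
\end{equation}
Since $\jump Y=\kappa>0$, we have $\jump\chi>0$. Thus $2\jump\chi$ serves as the energy of the shell. Also $H>\kappa/2$, because $|Y|<H$ on both faces. So the right side of \eqref{shellflux} is bounded on bounded time intervals, whatever the waves do.

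\begin{lemma}\label{shape}
If $T<\infty$, then $\beta$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
Take a point outside the wave-free tails. Let $\mathcal C$ be the $L_+$ ray through it, continued backwards across the shells to $t=0$. All such rays start in a fixed compact set. Fix a line $x=x_R$ lying in the outer tail for all $t<T$. On this line $\omega(\partial_t)=0$. Put
\[
\mathcal F(t)=\int\omega+2\sum_k\jump\chi_k\geqslant0,
\]
where the integral and the sum run over the part of the slice between $\mathcal C$ and $x_R$.

\smallskip When $\mathcal C$ crosses a shell, $\mathcal F$ jumps down. At all other times \eqref{stokes}, \eqref{source} and \eqref{shellflux} give
\[
\mathcal F'+h_+|_{\mathcal C}\leqslant C_0\mathcal F+C_1 .
\]
By Gronwall's inequality, $\int_{\mathcal C}|a_+|^2dt$ is bounded uniformly in $\mathcal C$. Now $\beta$ is continuous along $\mathcal C$ and $L_+\beta=a_+$, so the Cauchy--Schwarz inequality finishes the proof.
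\end{proof}

\section{Passage of waves through the shells}

The amplitude $a_+$ is transported inwards and $a_-$ outwards. By \eqref{bc},
\begin{equation}\label{trans}
a_+^\In=\frac{p_+^\Out}{p_+^\Out+\kappa}\,a_+^\Out,\qquad
a_-^\Out=\frac{p_-^\In}{p_-^\In+\kappa}\,a_-^\In .
\end{equation}
Both factors lie strictly between $0$ and $1$. This yields a maximum principle in which the shells do not appear.

\begin{lemma}\label{max}
Let $b(t)>0$ be a $C^1$ function on $[0,T_1]$, $T_1<T$. Suppose that $|a_\pm|<b$ at $t=0$ and that, at every point with $t\leqslant T_1$,
\begin{equation}\label{barrier}
b'>3b-q\Big(b-\frac{|Q_\beta|}{2Q}\Big).
\end{equation}
Then $|a_\pm|<b$ on $[0,T_1]$.
\end{lemma}

\begin{proof}
The amplitudes have compact support. So if the claim fails, there is a first time at which one of them, say $a_+$, has norm $b$ at some point. At that time $|a_\pm|\leqslant b$ everywhere.

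\smallskip By \eqref{trans}, the point is not on the inner face of a shell. So the backward $L_-$ ray from it stays in its layer for a short time, and $L_-|a_+|\geqslant b'$ at the point. But \eqref{s3} gives
\[
L_-|a_+|\leqslant-\tfrac32b+\tfrac32b+(3-q)b+q\,\frac{|Q_\beta|}{2Q}<b' ,
\]
a contradiction. The case of $a_-$ is symmetric.
\end{proof}

\section{Unlimited expansion or collision}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $T<\infty$.

\smallskip\emph{Step 1: the geometric quantities.} By Lemma \ref{shape} and \eqref{Qpos}, $Q$ and $|Q_\beta|/Q$ are bounded. Lemma \ref{max}, with $b=b_0e^{4t}$ and $b_0$ large, bounds $a_\pm$. Equation \eqref{dE} then gives $-CE\leqslant\partial_tE\leqslant C$, so $E$, $1/E$ and $\Gamma$ are bounded. By \eqref{HY} and $p_+p_-=E$, so are $H$, $p_\pm$ and $1/p_\pm$.

\smallskip By \eqref{width}, each $\ell_j$ has a limit at $T$. It remains to reach a contradiction when all these limits are positive.

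\smallskip\emph{Step 2: the coordinates.} Consider a ray leaving one face of a bounded layer. Since $\Gamma>-3$, the width $\ell$ between the ray and the opposite face satisfies $\ell'\geqslant-3\ell-2$. The $\ell_j$ are bounded below, so crossing a layer takes at least some fixed time $\delta>0$.

\smallskip By \eqref{s4}, $\log s_\pm$ changes at a bounded rate along $L_\mp$. On a face, $\log s_+-\log s_-$ is bounded by \eqref{bc}. A ray traced backwards and reflected at the faces reaches $t=0$ after at most $T/\delta+1$ reflections. Hence $s_\pm$ and $1/s_\pm$ are bounded.

\smallskip\emph{Step 3: derivatives.} Put $U_\pm=(a_\pm,s_\pm)$. Let $N\geqslant1$, and assume that all words of length less than $N$ in $L_+,L_-$, applied to the unknowns, give bounded functions.

\smallskip Words of length $N$ applied to $\beta$ or $E$ are then bounded, by \eqref{s1} and \eqref{s2}. So is a word of length $N$ applied to $U_\pm$ if it contains $L_\mp$: move that letter to the right by \eqref{comm}, and use \eqref{s3} and \eqref{s4}. Only $D_\pm=L_\pm^NU_\pm$ remain. Applying $L_\pm^N$ to \eqref{s3}, \eqref{s4} and commuting gives
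\[
|L_\mp D_\pm|\leqslant C(1+|D_\pm|).
\]
On a face,
\[
\partial_t^NU_+=\nu^ND_++O(1),\qquad \partial_t^NU_-=(1-\nu)^ND_-+O(1),
\]
and $\nu$ stays away from $0$ and $1$ by Step 2. Differentiating \eqref{bc} $N$ times therefore bounds the emitted $D_\pm$ at a shell by $C(1+\max|D_{\rm incident}|)$. Tracing backwards uses this bound at most $T/\delta+1$ times in succession. So $D_\pm$ are bounded, which completes the induction.

\smallskip The solution thus extends smoothly to $t=T$, where it gives admissible data. Lemma \ref{local} extends it further, contradicting maximality.
\end{proof}

The Nariai threshold cannot be lowered, even for $n=0$. If $2\lambda r_0^2<1$, take \eqref{kottler} with $r_0^2-\lambda r_0^4<m<1/(4\lambda)$. Then $E>0$ initially, but $E$ vanishes before $r$ reaches the Nariai radius.

\section{Dark energy and the decay of waves}

\begin{proof}[Proof of Theorem \ref{T2}]
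Since $\underline\lambda r_0^2\geqslant48$, Theorem \ref{T1} applies. Consider an interval $[0,T_1]$, $T_1<T$, on which $|\beta|\leqslant B$. Put $\eta=\varepsilon e^{-2t}$.

\smallskip We have $|\beta_i|\leqslant\sqrt2|\beta|$, and $W_\beta$ is the trace-free part of the vector with components $-4(e^{-2\beta_i}+e^{4\beta_i})$. Hence $|W|,|W_\beta|\leqslant8e^{6B}$, and
\begin{equation}\label{Qsmall}
|Q-4\lambda_j|\leqslant4\lambda_j\eta,\qquad|Q_\beta|\leqslant4\lambda_j\eta,\qquad\frac{|Q_\beta|}{2Q}\leqslant\eta .
\end{equation}

\emph{Step 1: a lower bound for $q$.} The waves enter \eqref{dE} with a negative sign. Dropping them and integrating, we get
\[
E/\lambda_j\leqslant M+2\eta,\qquad M(t)=1+(\mu-1)e^{-4t}\geqslant1 .
\]
Consequently
\[
q\geqslant\frac{4(1-\eta)}{M+2\eta}\geqslant\frac4M(1-3\eta)\geqslant q_*(t):=\frac4M-12\eta .
\]
Note that $q_*\leqslant4$. Define
\[
\Phi(t)=\exp\int_0^t(3-q_*)=\frac{\mu e^{3t}}{e^{4t}+\mu-1}\,e^{6\varepsilon(1-e^{-2t})} .
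\]
Then
\begin{equation}\label{Phi}
e^{-t}\leqslant\Phi(t)\leqslant\mu e^{6\varepsilon}e^{-t}.
\end{equation}

\emph{Step 2: the waves.} Let $b$ solve $b'=(3-q_*)b+5\eta$ with $b(0)=A+\varepsilon$, that is,
\[
b(t)=\Phi(t)\Big(A+\varepsilon+5\int_0^t\frac\eta\Phi\Big).
\]
By \eqref{Phi}, $\eta\leqslant b\leqslant(A+6\varepsilon)\Phi$. Using \eqref{Qsmall}, we find
\[
3b-q\Big(b-\frac{|Q_\beta|}{2Q}\Big)\leqslant3b-q_*(b-\eta)\leqslant(3-q_*)b+4\eta<b' .
\]
So Lemma \ref{max} applies. Since $6\varepsilon\leqslant\frac12$, it gives
\begin{equation}\label{decay}
|a_\pm|\leqslant\tfrac12\sqrt e\;\mu(2A+1)e^{-t}.
\end{equation}
The derivative $\partial_t\beta$ is a convex combination of $a_+$ and $a_-$. Hence
\[
|\beta|\leqslant\sup_{t=0}|\beta|+\tfrac12\sqrt e\;\mu(2A+1)<B .
\]
This improves the assumed bound. By continuity, all the estimates above hold on $[0,T)$.

\smallskip\emph{Step 3: absence of collisions.} By \eqref{width}, $\ell_j'\geqslant(q_*-3)\ell_j-2$, that is, $(\Phi\ell_j)'\geqslant-2\Phi$. Then \eqref{Phi} and \eqref{hyp} give
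\[
\Phi\ell_j\geqslant\ell_j(0)-2\mu e^{6\varepsilon}>0 .
\]
This proves (i), and $T=\infty$ by Theorem \ref{T1}. Equation \eqref{dE} now reads $\partial_tE=-4(E-\lambda_j)+O(e^{-2t})$. Together with \eqref{decay}, this proves (ii). In particular, $\Gamma=1+O(e^{-2t})$.

\smallskip\emph{Step 4: the geometry.} The Hessian of $r$ satisfies
\[
\nabla^2r(L_\pm,L_\pm)=-r|a_\pm|^2,\qquad\nabla^2r(L_+,L_-)=r(\Gamma+1).
\]
Its eigenvalues along the spheres are $-rE\big(1+\frac12(a_++a_-)_i\big)$. So, in an orthonormal frame adapted to the slices,
\begin{equation}\label{hess}
\nabla^2r=-\lambda_jr\,g+O(1).
\end{equation}
The second fundamental form of a slice is the restriction of $-\nabla^2r/(r\sqrt E)$. This proves (iii).

\smallskip Along a geodesic as in (iv) we have $r\to\infty$, since a causal curve with bounded $t$ has an endpoint. Let $w>0$ be the derivative of $r$ with respect to the affine parameter. The frame components of the tangent vector are $O(w/r)$. Inside the layers, \eqref{hess} therefore gives
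\[
\frac{d(w^2)}{dr}\leqslant Cr+\frac{Cw^2}{r^2}.
\]
At a shell, the components $v^0,v^1$ of the tangent along $e_0,e_1$ are continuous, and $w=r(v^0H+v^1Y)$. So $w$ drops by $r\kappa|v^1|$, whichever way the shell is crossed. Gronwall's inequality gives $w\leqslant Cr$, and the affine length $\int dr/w$ is infinite.
\end{proof}

The constant $2$ in \eqref{hyp} is optimal. Take $n=2$, $\lambda_0=\lambda_2<\lambda_1$, the solutions \eqref{kottler} with $m=0$, and constant $\kappa_1=\kappa_2=\kappa$. Then $\mu=1$. Let $r_0\to\infty$ and $\kappa\to0$. Then $\varepsilon\to0$ and $\Gamma\to1$, while by \eqref{HY} the ratio $Y/H$ tends to $1$ on $S_1$ and to $-1$ on $S_2$, uniformly in $t$. By \eqref{stokes}, the equation for the width tends to $\ell_1'=\ell_1-2$. So any fixed $\ell_1(0)<2$ leads to a collision for large $r_0$ and small $\kappa$.

\section{Harmony of the spheres and time amalgamation}

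In \cite[sect.~6]{Pot} the shells are glued over a common timeline $\mathbb T$. Whenever $T=\infty$, the geometry supplies one. The function $t$ is continuous on the whole multiverse, has spacelike level sets, and maps every shell onto $\mathbb T=[0,\infty)$. This defines the fibered product $S_1\times_{\mathbb T}\dots\times_{\mathbb T}S_n$, and the proper times are synchronized by $d\tau_k=dt/H_k$.

\begin{corollary}
Under the hypotheses of Theorem \ref{T2}, the shape of every shell converges, with error $O(1/r)$, and
\begin{equation}\label{harmony}
\lambda_k-\lambda_{k-1}=\frac{8\pi G}3\,\sigma_k\,\big(Y_k^\In+Y_k^\Out\big)+O(r^{-2}),\qquad1\leqslant k\leqslant n .
\end{equation}
\begin{enumerate}[\rm(a)]
\item Suppose that $\kappa_k=\bar\kappa+O(r^{-2})$ with $\bar\kappa>0$, as for tension plus dust and radiation. Then $\tau_k\to\infty$ and the metric of $S_k$ is
\[
-d\tau_k^2+e^{2\bar H\tau_k}\big(\bar g+O(e^{-\bar H\tau_k})\big),\qquad
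\bar H^2=\lambda_{k-1}+\frac{(\lambda_k-\lambda_{k-1}+\bar\kappa^2)^2}{4\bar\kappa^2},
\]
where $\bar g$ is a left-invariant metric on $S^3$.
\item Suppose that $S_k$ is pure dust, $\kappa_k=K/r^3$, and $\lambda_k\ne\lambda_{k-1}$. Then $S_k$ reaches infinite radius at a finite proper time $\tau_*$, with
\[
r^3\sim\frac{2K}{3\,|\lambda_k-\lambda_{k-1}|\,(\tau_*-\tau_k)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The shape converges by \eqref{decay}. Formula \eqref{HY} gives exactly $E^\Out-E^\In=\kappa(Y^\In+Y^\Out)$, and Theorem \ref{T2}(ii) turns this into \eqref{harmony}. The same two facts give $H_k=\bar H+O(r^{-2})$ in case (a), and $H_k\sim|\lambda_k-\lambda_{k-1}|\,r^3/2K$ in case (b). It remains to integrate $d\tau_k=dt/H_k$.
\end{proof}

The left side of \eqref{harmony} is $\Lambda_{+,k-1}-\Lambda_{+,k}$ in the notation of \cite{Pot}. There it is assumed to equal $\sigma_kg_k/G$, with $g_k$ the gravitational constant on the shell, following \cite[eq.~(21)]{Gog}. Formula \eqref{harmony} identifies the coefficient of $\sigma_k$ that the field equations impose. It is fixed by the extrinsic curvature of the shell, and it diverges in case (b).

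\smallskip For round shells, the rates in (a) and (b) follow from Gogberashvili's equation of motion \cite[eq.~(17)]{Gog}. The new statement is that they govern the late expansion after the passage of arbitrarily strong waves.

\section{Conclusion}

For positive vacuum energies, nested Gogberashvili shells belong to an infinite-dimensional family of radiating multiverses. Beyond the Nariai radius, gravitational waves of the form \eqref{metric} can neither stop the expansion nor create a singularity before two shells collide.

\smallskip Under the conditions \eqref{hyp} the shells never collide and the waves die out. Each shell keeps a frozen shape, and shells with tension approach the expansion rate of the round model.

\smallskip The proofs use the symmetry \eqref{metric} and the positivity of the $\lambda_j$, so they say nothing about flat or anti-de Sitter layers. We have not continued solutions through a collision. We also do not know whether the waves decay in every global solution of Theorem \ref{T1}, without the bound on $\varepsilon$.

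\begin{thebibliography}{99}

\bibitem{Gog} M.~Gogberashvili, Our world as an expanding shell, \emph{Europhys. Lett.} 49 (2000) 396, hep-ph/9812365.

\bibitem{Kra} P.~Kraus, Dynamics of anti-de Sitter domain walls, \emph{JHEP} 12 (1999) 011, hep-th/9910149.

\bibitem{Jar} I.~C. Jardim, R.~R. Landim, G.~Alencar and R.~N. Costa Filho, Construction of multiple spherical branes cosmological scenario, \emph{Phys. Rev. D} 84 (2011) 064019; Cosmologies of multiple spherical brane-universe model, arXiv:1301.2578.

\bibitem{Pot} I.~Yu. Potemine, Hyperverse, 5-dimensional gravity and multiverses as nested Gogberashvili shells, arXiv:2206.08689.

\bibitem{PO} J.~Podolsk\'y and M.~Ortaggio, Robinson--Trautman spacetimes in higher dimensions, \emph{Class. Quantum Grav.} 23 (2006) 5785.

\bibitem{DPT} U.~Danielsson, D.~Panizo and R.~Tielemans, Gravitational waves in dark bubble cosmology, arXiv:2202.00545.

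\bibitem{DPV} U.~Danielsson, D.~Panizo and V.~Van Hemelryck, Self-gravitating electromagnetic waves in the dark bubble model, arXiv:2606.16547.

\bibitem{SVF} M.~G. Santos, F.~Vernizzi and P.~G. Ferreira, Isotropy and stability of the brane, hep-ph/0103112.

\bibitem{Wal} R.~M. Wald, Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant, \emph{Phys. Rev. D} 28 (1983) 2118.

\bibitem{TR} S.~B. Tchapnda and A.~D. Rendall, Global existence and asymptotic behaviour in the future for the Einstein--Vlasov system with positive cosmological constant, \emph{Class. Quantum Grav.} 20 (2003) 3037.

\bibitem{AR} H.~Andr\'easson and H.~Ringstr\"om, Proof of the cosmic no-hair conjecture in the $T^3$-Gowdy symmetric Einstein--Vlasov setting, arXiv:1306.6223.

\bibitem{CNO} J.~L. Costa, J.~Nat\'ario and P.~Oliveira, Cosmic no-hair in spherically symmetric black hole spacetimes, \emph{Ann. Henri Poincar\'e} 20 (2019) 3059.

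\bibitem{Mon} V.~Moncrief, Global properties of Gowdy spacetimes with $T^3\times\mathbb R$ topology, \emph{Ann. Phys.} 132 (1981) 87.

\bibitem{BCS} P.~Bizo\'n, T.~Chmaj and B.~G. Schmidt, Critical behavior in vacuum gravitational collapse in $4+1$ dimensions, \emph{Phys. Rev. Lett.} 95 (2005) 071102.

\bibitem{DH} M.~Dafermos and G.~Holzegel, On the nonlinear stability of higher-dimensional triaxial Bianchi IX black holes, gr-qc/0510051.

\bibitem{Isr} W.~Israel, Singular hypersurfaces and thin shells in general relativity, \emph{Nuovo Cimento B} 44 (1966) 1; erratum 48 (1967) 463.

\bibitem{LY} Li Ta-tsien and Yu Wen-ci, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\end{thebibliography}

\end{document}
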